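\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{mechanism}[theorem]{Mechanism}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Guar}{\mathrm{Guar}}
\newcommand{\Rob}{\mathrm{Rob}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\runs}{\mathrm{runs}}

\title{Robustness to Data Providers Does Not Require Dominant Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a seller whose bidders know their own valuations and may receive arbitrary further signals from a third-party data provider. She wants revenue that is guaranteed under every signaling scheme and in every equilibrium. The usual prescription is a dominant-strategy auction. We show that with $N$ bidders this prescription loses a factor of $\ln N+O(1)$ in the worst case. The upper bound holds for all downward-closed combinatorial auctions and all correlated priors with finite support. The lower bound comes from an explicit auction that, on a dense set of priors, guarantees essentially the entire surplus of all bidders but one. For a single item the worst-case factor lies between $1+1/e$ and $2$. We also characterize the optimal guarantee, by a minimax theorem for privately informed bidders: up to any $\varepsilon>0$, one finite mechanism earns in all equilibria of all schemes what the seller could earn against the worst scheme if she knew it and could choose the equilibrium. The theorem allows interdependent values and an item type that only the seller observes.
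\end{abstract}

\section{Introduction}

A seller of online advertising can estimate how her bidders' valuations are distributed, but she has little idea what third parties have told them. A data provider may inform the bidders about the item and about each other, and he may tell each of them something different. Cai, Echenique, Fu, Ligett, Wierman and Ziani~\cite{CEF} showed that a provider can make standard simple mechanisms far from optimal, even with one bidder. They also considered a provider who tries to minimize revenue, showed by example that he may prefer to withhold some of his data, and called for mechanisms that perform well however he behaves.

We ask \emph{how much revenue the seller can secure against every data provider, and whether a dominant-strategy auction secures it}. The \emph{guarantee} of a mechanism is its lowest revenue over all signaling schemes and all equilibria. We allow many bidders and many items. Unlike~\cite{CEF}, we let the provider's data include the bidders' valuations, so that he can tell a bidder about his rivals.

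Our first result characterizes the best guarantee. It cannot exceed the revenue of a seller who faces the worst scheme, knows that scheme, and selects the equilibrium. Brooks and Du~\cite{BD20,BD24} proved that this bound is tight for auctions in which the provider controls \emph{all} of the bidders' information, including what they know about their own values. That excludes the standard setting in which each bidder knows his valuation whatever the provider does. We prove that the bound remains tight for privately informed bidders (Theorem~\ref{thm:minimax}). The theorem needs one condition, which holds for private values and cannot be dropped. It also yields a finite linear program whose primal and dual solutions give a nearly optimal mechanism and a nearly worst scheme.

Our main result compares this optimum with dominant-strategy auctions, the usual choice of a seller who does not know her bidders' beliefs. With $N$ bidders and private values, \emph{the worst-case ratio of the optimal guarantee to the optimal dominant-strategy revenue lies between $\ln N$ and $\ln N+7$} (Theorem~\ref{thm:log}). The upper bound makes no independence assumption, across either bidders or items. For the lower bound we give a first-price auction with audits. After an arbitrarily small perturbation of any prior, it guarantees essentially the full surplus of all bidders but one. Thus a form of the surplus extraction of Cr\'emer and McLean~\cite{CM} survives every data provider and every equilibrium. Dominant strategies are costly even with one item and two bidders, where we show a gap of $1+1/e$. With one item the gap never exceeds $2$ (Theorem~\ref{thm:single}).

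Section~\ref{sec:opt} gives the characterization and Section~\ref{sec:dom} the comparison. The proofs are completed in the appendices.

\paragraph{Related work}
Our notion of guarantee is the worst case over the Bayes correlated equilibria of Bergemann and Morris~\cite{BM}. Optimal guarantees for common values were studied in~\cite{BBM,Du,BD21}. The work closest to Theorem~\ref{thm:minimax} is that of Brooks and Du~\cite{BD20,BD24,BDdual}. We take from them the plan of the proof: bound the revenue of a scheme using local downward deviations, bound the guarantee of a mechanism using local upward deviations, and convert a solution of one problem into a solution of the other. Their signals and messages lie on a line. With private information they become words, deviations of different types do not commute, and the conversion requires a new argument. The use of a small, strictly incentive compatible component follows Abreu and Matsushima~\cite{AM}.

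Chung and Ely~\cite{CE} asked whether robustness justifies dominant strategies. For one item and regular priors they showed that it does, when the bidders' beliefs need not come from a common prior. They also observed that common-prior beliefs may fail to rationalize the dominant-strategy auction, in a comparison where the better mechanism may depend on the beliefs. Chen and Li~\cite{CL} extended the positive result and gave environments where it fails. Yamashita~\cite{Y} studied guarantees under a common prior with additional information, and Bachrach et al.~\cite{BCT} compare dominant-strategy and Bayesian mechanisms when the value distribution itself is uncertain. We know of no earlier unbounded separation for a fixed private-value prior that holds across all common-prior information structures and all equilibria. Our upper bounds build on Ronen's lookahead auction~\cite{R} and on VCG with random fees, as used by Micali and Valiant~\cite{MV}.

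\section{Model and preliminaries}\label{sec:model}

There are $N$ bidders. Each can receive a bundle from a finite set that contains $\emptyset$ and at least one other bundle. The set of feasible allocations is \emph{downward closed}: replacing a bidder's bundle by $\emptyset$ preserves feasibility. Every bundle occurs in some feasible allocation.

A pair $(X,\theta)$ is drawn from a known distribution with finite support. The provider observes the \emph{data} $X$, whose law is $\mu$. The seller observes the \emph{item type} $\theta$. Bidder $i$ observes his \emph{type} $t_i=t_i(X)$, which lies in a finite set $T_i$. His value for bundle $B$ is $v_i(B;X,\theta)\ge0$, with $v_i(\emptyset;X,\theta)=0$, and his utility is value minus payment. Except in examples, we scale values so that $\sum_i\max_Bv_i(B;X,\theta)\le1$.

An outcome for bidder $i$ is a pair $(z_i,p_i)$. Here $z_i(B,\theta)$ is the probability of receiving $B\neq\emptyset$, and $p_i(\theta)\in\mathbb R$ is the payment, when the item type is $\theta$. Given $X$, the outcome has expected value, payment and utility
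\[
V_i=\E\Big[\sum_Bz_i(B,\theta)\,v_i(B;X,\theta)\,\Big|\,X\Big],\qquad
P_i=\E[p_i(\theta)\mid X],\qquad U_i=V_i-P_i .
\]
We suppress the dependence on $X$. Let $\cZ$ be the polytope of profiles $z=(z_i)_i$ that, for each $\theta$, arise from a lottery over feasible allocations. If $z\in\cZ$ and $0\le z'\le z$, then $z'\in\cZ$. Any lottery for one bidder, with nothing for the others, also lies in $\cZ$.

A \emph{mechanism} gives each bidder a finite set of messages and maps message profiles to feasible outcomes. Every bidder has an opt-out message, with which he receives and pays nothing. A \emph{signaling scheme} $\sigma$ draws private signals $s=(s_1,\dots,s_N)$ from finite sets, with a law that depends only on $X$. We include $t_i$ in $s_i$. The bidders know the scheme, see their signals, and play a Bayes--Nash equilibrium. If $a$ is the resulting random message profile, then for every map $\phi$ from messages and types to messages,
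\begin{equation}\label{eq:obey}
\E\big[U_i(\phi(a_i,t_i),a_{-i})-U_i(a)\big]\le0 .
\end{equation}

\begin{definition}
$\Rev(\sigma)$ is the supremum of expected revenue under $\sigma$, over all mechanisms and equilibria. $\Guar(\cM)$ is the infimum of the expected revenue of $\cM$, over all schemes and equilibria. The \textbf{robust revenue} is $\Rob=\sup_\cM\Guar(\cM)$.
\end{definition}

Finite games have equilibria, so $\Rob\le\inf_\sigma\Rev(\sigma)$.

\subsection{Private values and dominant strategies}

\begin{definition}\label{def:elicit}
Types are \textbf{elicitable} if there are $\gamma>0$ and a map $g$ from profiles $c\in\prod_iT_i$ to feasible outcomes such that, for all $X$ and $c$,
\[
\sum_i\big[U^g_i(t_i(X),c_{-i})-U^g_i(c)\big]\ \ge\ \gamma\,|\{i:c_i\ne t_i(X)\}| .
\]
\end{definition}

The condition is vacuous if each bidder has one type, which is the case treated by Brooks and Du. It also holds for \emph{private values}. By this we mean that $v_i$ depends on $X$ only through $t_i$, that distinct types have distinct valuations, and that every $\theta$ is possible given every $X$. To see this, use the \emph{random-price rule} of~\cite{BDM}: choose a bidder and a nonempty bundle uniformly, draw a price uniformly from $[0,1]$, and sell if the claimed value at $\theta$ is at least the price. Claiming $v'$ for a bundle worth $v$ loses $(v-v')^2/2$ when that bundle is chosen, so truthful claims are strictly dominant.

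A \emph{standard auction} has private values, one item type, and $X=t=(t_1,\dots,t_N)$. Its prior may be arbitrarily correlated. For a standard auction, let $\Dom$ be the optimal revenue of a randomized direct mechanism that is truthful and individually rational for every fixed profile of the others' reports. Truth-telling in such a mechanism is an equilibrium under every scheme, so $\Dom\le\inf_\sigma\Rev(\sigma)$.

\subsection{The equal revenue distribution}

A variable $Y$ has the equal revenue distribution if $\Pb[Y\ge y]=1/y$ for $y\ge1$. Then $\E\min(Y,H)=1+\ln H$ for $H\ge1$. For two independent copies, the minimum has mean $2$. Since $\ln Y$ is exponential, the ratio of the maximum to the minimum has the equal revenue distribution and is independent of the minimum.

\section{Optimal mechanisms against an adversarial data provider}\label{sec:opt}

We first show that, in the worst case, the seller loses nothing by not knowing the scheme and not controlling the equilibrium.

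\begin{theorem}\label{thm:minimax}
If types are elicitable, and in particular if values are private, then
\[
\sup_\cM\Guar(\cM)=\inf_\sigma\Rev(\sigma).
\]
Moreover, for every $\varepsilon>0$, solving one finite linear program yields a mechanism $\cM$ and a scheme $\sigma$ with $\Guar(\cM)\ge\Rev(\sigma)-\varepsilon$.
\end{theorem}

By scaling $g$ down and shifting its payments, assume that these payments lie in $[-1,0]$ and that $\gamma\le1$. Fix $0<\eta<1/(2N)$ and put
\[
J=\lceil1/\eta\rceil,\qquad R=\lceil3/(\eta\gamma)\rceil,\qquad
K=\lceil(RJ+1)/\eta\rceil,\qquad L=\lceil K/\eta\rceil .
\]

\begin{construction}\label{con:lp}
The signals of bidder $i$ are nonempty words over $T_i$, each marked \emph{open} or \emph{closed}. Open words have length at most $L$, and closed words have length at most $L+1$. The type of a signal is its last letter. Let $s_i^-$ be the open (or empty) word obtained by deleting that letter. Put $r(s_i)=K+1$ if $s_i$ is open and $r(s_i)=1$ if it is closed.

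The variables of the program are numbers $\lambda(X)$ and a feasible outcome $(z(s),p(s))$ for each signal profile $s$. By convention $z_i$ and $p_i$ are zero when bidder $i$'s word is empty. Define
\[
\Psi_i(s,X)=P_i(s)+r(s_i)\big[U_i(s)-U_i(s_i^-,s_{-i})\big].
\]
The program maximizes $\E\lambda(X)$ subject to
\begin{equation}\label{eq:lp}
\sum_i\Psi_i(s,X)\ge\lambda(X)\quad\text{whenever the last letters of $s$ are $t(X)$.}
\end{equation}
\end{construction}

\begin{lemma}\label{lem:lp}
The program has an optimal solution $(z,p,\lambda)$, and $\lambda\le1$. Optimal multipliers for~\eqref{eq:lp} form a scheme $\sigma$ with $\Rev(\sigma)\le\E\lambda(X)$.
\end{lemma}

Constraint~\eqref{eq:lp} concerns bidders who delete a letter. To bound a guarantee, we need a similar inequality for bidders who append one. We would like to give each bidder the outcome for his word \emph{before} he appends his type, against the others' words \emph{after} they append theirs. These outcomes come from different signal profiles and need not be jointly feasible. We repair this by skipping a random number of letters at the start of each \emph{run}, that is, each maximal block of equal letters. One more letter then barely changes the law of the word that remains.

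\begin{mechanism}\label{mech:main}
A message of bidder $i$, other than opting out, is a pair $(w_i,c_i)$. The \emph{history} $w_i$ is a possibly empty word over $T_i$ with at most $L$ letters and at most $R$ runs. The \emph{claim} $c_i$ lies in $T_i$. The bidder is \emph{final} if $|w_i|=L$ or $\runs(w_i)=R$.

Draw independent delays $D_{i,1},D_{i,2},\dots$ uniformly from $\{1,\dots,J\}$ for each bidder. In any word of bidder $i$, a letter of the $k$th run is \emph{skipped} if it is among the first $D_{i,k}$ letters of that run. Let $d_i\le RJ$ be the number of skipped letters of $w_i$, and let $h_i$ be the open (or empty) word formed by its other letters.

A bidder is \emph{idle} if he is not final and the last letter of $w_ic_i$ is skipped. Otherwise he is \emph{active}, and he is assigned the signal $s_i=h_ic_i$, which is closed if he is final and open if not. Put
\[
q=1+1/K,\qquad \omega=1-\eta-N/J,\qquad \alpha=\omega\,q^{\sum_jd_j-NRJ-1}.
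\]
Bidder $i$'s outcome is the sum of the following terms, averaged over the delays.
\begin{enumerate}
\item \emph{Core.} If all other bidders are active, allocation $q\alpha\,z_i(h_i,s_{-i})$ and payment $\alpha\,p_i(h_i,s_{-i})$. Otherwise zero.
\item \emph{Buy-out.} If he is final, his core allocation is removed and he is paid $1$. His core payment is unchanged.
\item \emph{Rebate.} He is paid $d_i/K$.
\item \emph{Fee.} He pays $2|w_i|/L+(2\,\runs(w_ic_i)-3)/R$.
\item \emph{Elicitation.} He gets $\eta$ times his allocation and payment under $g(c)$.
\end{enumerate}
In computing the others' outcomes, a bidder who opts out is treated as sending some fixed message.
\end{mechanism}

Write $a_i^+=(w_ic_i,c_i)$ if $a_i=(w_i,c_i)$ is not final, and $a_i^+=a_i$ if it is. Lemma~\ref{lem:lp} and the next three lemmas are proved in Appendix~\ref{app:minimax}.

\begin{lemma}\label{lem:feasible}
Mechanism~\ref{mech:main} is feasible.
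\end{lemma}

\begin{lemma}\label{lem:claims}
In every equilibrium of Mechanism~\ref{mech:main} under every scheme, almost surely nobody opts out and $c=t(X)$.
\end{lemma}

\begin{lemma}\label{lem:pointwise}
In Mechanism~\ref{mech:main}, for every $X$ and every message profile $a$ with claims $t(X)$,
\[
\sum_i\Big(P_i(a)+K\big[U_i(a_i^+,a_{-i})-U_i(a)\big]\Big)\ \ge\ \lambda(X)-8N\eta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Fix a scheme and an equilibrium of Mechanism~\ref{mech:main}. By Lemma~\ref{lem:claims}, the inequality of Lemma~\ref{lem:pointwise} holds almost surely. By~\eqref{eq:obey}, each utility difference in it has nonpositive expectation. So the revenue is at least $\E\lambda(X)-8N\eta$, which is at least $\Rev(\sigma)-8N\eta$ for the scheme $\sigma$ of Lemma~\ref{lem:lp}. Let $\eta\to0$.
\end{proof}

\section{Dominant-strategy mechanisms against an adversarial data provider}\label{sec:dom}

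We now restrict attention to standard auctions. Theorem~\ref{thm:minimax} gives $\Dom\le\Rob$, and we ask how far apart the two can be. Let $W_{-i}(t)$ be the optimal welfare of the bidders other than $i$.

\subsection{Many items}

\begin{theorem}\label{thm:log}
Let $N\ge2$.
\begin{itemize}
\item Every standard auction with $N$ bidders satisfies $\Rob\le(\ln N+7)\,\Dom$.
\item For every $\varepsilon>0$ there is a standard auction, with $N$ unit-demand bidders and $N$ identical items, in which $\Dom>0$ and $\Rob\ge(\ln N-\varepsilon)\,\Dom$.
\end{itemize}
\end{theorem}

For the upper bound, the provider publicly names the bidder with the highest value and reveals everyone else's type. For the lower bound, we use priors under which one well-informed bidder can lie undetected, but two cannot lie at once.

\begin{definition}
A prior with support $S$ is \textbf{rigid} if there are no $t\in S$, bidders $i\ne j$, and types $t_i'\ne t_i$ and $t_j'\ne t_j$ such that $(t_i',t_{-i})$, $(t_j',t_{-j})$ and $(t_i',t_j',t_{-ij})$ all lie in $S$.
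\end{definition}

Any prior can be made rigid by hiding additive secret shares in the low-order digits of the values.

\begin{construction}\label{con:shares}
Let $\ell=(\ell_1,\dots,\ell_N)$ be a random profile of valuations in a finite product set $\Lambda$, and let $\delta>0$. Let $(e_\ell)_{\ell\in\Lambda}$ be the standard basis of $\mathbb F_2^\Lambda$. Given $\ell$, draw shares $\xi_1,\dots,\xi_N\in\mathbb F_2^\Lambda$ uniformly subject to $\sum_i\xi_i=e_\ell$. Bidder $i$'s type is $(\ell_i,\xi_i)$. His value for each nonempty bundle is its value under $\ell_i$ plus an offset in $[0,\delta)$. The offset depends only on his type, and is chosen so that distinct types have distinct valuations.

In the \emph{equal revenue instance} with cap $H$, each bidder wants one item, and $H$ and $1/\delta$ are integers. The value $\ell_i$ is $\min(Y_i,H)$ rounded down to a multiple of $\delta$, for independent equal revenue variables $Y_i$.
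\end{construction}

\begin{lemma}\label{lem:shares}
The prior of Construction~\ref{con:shares} is rigid. In the equal revenue instance, with any number of identical items, $\Dom\le N(1+\delta)$.
\end{lemma}

The following auction exploits rigidity. It has a parameter $\eta\in(0,1)$.

\begin{mechanism}\label{mech:audit}
A bidder who does not opt out is paid $\eta$ and submits a claim $c_i\in T_i$. He then either \emph{passes}, or submits a bid $b_i\in T_i$ and is paid a further $\eta$. All submissions are sealed and simultaneous.

With probability $\eta$, the seller runs the random-price rule on the claims. Otherwise she maximizes the declared welfare of those who bid, and charges each his bid for the bundle he gets. In either case, a bidder $i$ who bids is fined
\begin{itemize}
\item $1+N/\eta$ if $(b_i,c_{-i})\notin S$, and
\item $1$ if $(b_i,b_j,c_{-ij})\notin S$ for some other bidder $j$ who bids.
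\end{itemize}
In computing the others' outcomes, opting out is treated as passing with a fixed claim.
\end{mechanism}

A bidder's claim is used to audit his rivals and never to audit him, so he makes it truthfully. The first fine makes inconsistent bids rare, and the second catches any two consistent lies.

\begin{lemma}\label{lem:audit}
In any standard auction with a rigid prior, Mechanism~\ref{mech:audit} has guarantee at least $\E\min_iW_{-i}(t)-(2N+1)\eta$.
\end{lemma}

Both lemmas, and Theorem~\ref{thm:log}, are proved in Appendix~\ref{app:log}.

\subsection{A single item}

With one item, Lemma~\ref{lem:audit} gives only the second-highest value, which the second-price auction already earns. Nevertheless a gap remains.

\begin{theorem}\label{thm:single}
Every standard auction of a single item satisfies $\Rob\le2\,\Dom$. For every $\varepsilon>0$ there is one with two bidders in which $\Dom>0$ and $\Rob\ge(1+1/e-\varepsilon)\,\Dom$.
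\end{theorem}

The lower bound shows how Theorem~\ref{thm:minimax} can be used. It suffices to design a separate mechanism for each scheme, and to check only its truthful equilibrium. Appendix~\ref{app:single} does this and proves the following.

\begin{lemma}\label{lem:single}
For every $\varepsilon>0$, if $H$ is large enough and then $\delta$ is small enough, the equal revenue instance with two bidders and one item has $\Rev(\sigma)\ge2(1+1/e)-\varepsilon$ for every scheme $\sigma$. This remains true if all offsets are set to zero.
\end{lemma}

The last sentence shows that Theorem~\ref{thm:minimax} fails without elicitability. Suppose the offsets are zero and the provider is silent. Each share is payoff-irrelevant and, on its own, independent of $\ell$. So in any mechanism, an equilibrium of the game without shares remains an equilibrium. That game has independent values, and each bidder pays at most his monopoly revenue, which is $1$. Hence $\Rob\le2<\inf_\sigma\Rev(\sigma)$.

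The separations do not depend on zero-probability profiles. For a fixed mechanism, the equilibrium laws of $(t,a)$ over all schemes are exactly the laws with the right prior that satisfy~\eqref{eq:obey}, since the provider can recommend the messages. This is a closed condition, so the guarantee is lower semicontinuous in the prior. Also, $\Dom$ is bounded and convex in the prior. Both lower bounds therefore persist when we mix in a small enough multiple of the uniform distribution on $\prod_iT_i$.

\section{Concluding remarks}

A seller who insists on dominant strategies protects herself against all beliefs, including beliefs that no data provider could induce. Our results measure the cost of this extra protection: a factor of $\ln N+O(1)$ in the worst case, and a constant strictly greater than one for a single item.

Our mechanisms may charge large payments, Mechanism~\ref{mech:main} has exponentially many messages, and the separating priors are specially built. It would be useful to know how much of the gap remains under limited liability or for affiliated values. The exact single-item constant is also open. Finally, our guarantees hold against a provider who cannot see the valuations, as in~\cite{CEF}, but need not be optimal against him. We do not know whether the minimax theorem holds for such a provider with several bidders.

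\appendix

\section{Proof of Theorem~\ref{thm:minimax}}\label{app:minimax}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
The zero solution is feasible. If each $s_i$ is the closed one-letter word $t_i(X)$, then $\sum_i\Psi_i(s,X)=\sum_iV_i(s)\le1$. So every feasible solution has $\lambda\le1$, and an optimum exists.

By linear programming duality there are multipliers $\sigma(s,X)\ge0$, one for each constraint~\eqref{eq:lp}, such that the optimal value equals
\[
\sup_{z,p,\lambda}\ \Big\{\sum_X\mu(X)\lambda(X)+\sum_{s,X}\sigma(s,X)\Big(\sum_i\Psi_i(s,X)-\lambda(X)\Big)\Big\},
\]
where only the constraints $z(s)\in\cZ$ remain. The supremum is finite and $\lambda$ is free, so $\sum_s\sigma(s,X)=\mu(X)$. Thus $\sigma$ is a scheme, and the optimal value is $\sup_{z,p}\E_\sigma\sum_i\Psi_i$.

Take any mechanism and any equilibrium under $\sigma$, and let signals of probability zero opt out. Let $(z(s),p(s))$ be the expected outcome when each bidder plays the strategy of $s_i$. A bidder with signal $s_i$ could play the strategy of $s_i^-$, or opt out if $s_i^-$ is empty. Hence $U_i(s)-U_i(s_i^-,s_{-i})$ has nonnegative expectation given $s_i$. It follows that $\E_\sigma\sum_i\Psi_i$ is at least the equilibrium revenue.
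\end{proof}

We record two bounds on $\alpha$. Since $0\le\sum_jd_j\le NRJ$ and $q^{-n}\ge1-n/K$,
\begin{equation}\label{eq:alpha}
0<q\alpha\le\omega\le1,\qquad 1-\alpha\le\eta+\frac NJ+\frac{NRJ+1}K\le3N\eta .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
By downward closure we may assume that nobody opts out. For a non-final bidder $i$, let $h_i^+$ be the word of unskipped letters of $w_ic_i$. It equals $s_i$ if he is active and $h_i$ if he is idle. If $i$ is not final and all other bidders are active, put
\[
x_i=z_i(h_i,s_{-i}),\qquad y_i=z_i(h_i^+,s_{-i}).
\]
Otherwise put $x_i=y_i=0$. By~\eqref{eq:alpha}, the core allocation left after the buy-out is at most $\omega\,\E x$, where the expectation is over the delays.

For all delays we have $y\in\cZ$. Indeed, if everyone is active then $y\le z(s)$. If exactly one bidder is idle, only he can receive anything. If several are idle, then $y=0$.

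Fix a non-final bidder $i$. Let the last run of $w_ic_i$ have length $n\ge1$ and delay $D$, and condition on all other delays. This run contributes $(n-D)^+$ letters to $h_i^+$ and $(n-1-D)^+$ letters to $h_i$, and the two words otherwise agree. Hence $y_i=f(D)$ and $x_i=f(D+1)$ for a function $f$ on $\{1,\dots,J+1\}$ whose values are lotteries for bidder $i$. Coordinatewise,
\[
\frac1J\sum_{D=1}^Jf(D+1)\le\frac1J\sum_{D=1}^Jf(D)+\frac1Jf(J+1).
\]
So $\E x_i$ is at most $\E y_i$ plus $1/J$ times a lottery for bidder $i$. Each such lottery is feasible on its own. By convexity and downward closure, $\E x\in(1+N/J)\cZ$. The elicitation term lies in $\eta\cZ$, and $\omega(1+N/J)+\eta\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:claims}]
With an empty history, a bidder's core outcome, buy-out and rebate are zero. His fee is $-1/R$, and the elicitation term gives him nonnegative utility. This is strictly better than opting out, whatever the others do. By~\eqref{eq:obey}, nobody opts out.

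The quantities $h_i$, $d_i$ and $\alpha$, and whether $i$ is final, do not depend on $c_i$. So $c_i$ affects bidder $i$'s own outcome only through the elicitation term and the fee, and it changes the fee by at most $2/R$. For each $i$, consider the unilateral deviation that replaces $c_i$ by $t_i$. By Definition~\ref{def:elicit}, the gains from these deviations sum to at least
\[
(\eta\gamma-2/R)\,|\{i:c_i\ne t_i\}| .
\]
The coefficient is positive, and the expected sum is nonpositive by~\eqref{eq:obey}. Hence $c=t(X)$ almost surely.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pointwise}]
The expression $\Gamma_i=P_i(a)+K[U_i(a_i^+,a_{-i})-U_i(a)]$ is linear in bidder $i$'s outcomes. We may therefore fix the delays and treat the five terms of the mechanism separately.

\emph{Core.} The contribution to $\Gamma_i$ is zero if another bidder is idle, so suppose that all the others are active. Let $V^-,P^-$ be bidder $i$'s value and payment at $(h_i,s_{-i})$ in the solution of the program. If $i$ is active, let $V^+,P^+$ be the same quantities at $s$, and note that $s_i^-=h_i$. There are three cases.
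\begin{itemize}
\item If $i$ is active and not final, the deviation changes $h_i$ to $s_i$ and leaves $\alpha$ unchanged. Since $Kq=K+1$, the contribution is
\[
\alpha\big[P^-+(K+1)(V^+-V^-)-K(P^+-P^-)\big]=\alpha\Psi_i(s,X).
\]
\item If $i$ is final, the deviation changes nothing, and $\Psi_i(s,X)=V^+-V^-+P^-$. The contribution is $\alpha P^-\ge\alpha\Psi_i(s,X)-1$.
\item If $i$ is idle, the deviation leaves $h_i$ unchanged and multiplies $\alpha$ by $q$. Since $K(q-1)=1$, the contribution is
\[
\alpha P^-+(q\alpha V^--\alpha P^-)=q\alpha V^-\ge0 .
\]
\end{itemize}
Let $n_{\rm fin}$ and $n_{\rm idle}$ count the final and the idle bidders. If everyone is active, the last letters of $s$ are $t(X)$, so by~\eqref{eq:lp} the total contribution is at least $\alpha\lambda(X)-n_{\rm fin}$. If someone is idle, every active bidder contributes zero, so the total is nonnegative. Using $\lambda\le1$ and~\eqref{eq:alpha}, in both cases the total is at least
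\begin{equation}\label{eq:core}
\lambda(X)-3N\eta-n_{\rm fin}-n_{\rm idle}.
\end{equation}

\emph{Buy-out.} This contributes $-1$ if $i$ is final. If $a_i$ is not final but $a_i^+$ is, the deviator gives up a core allocation worth at most $1$, by~\eqref{eq:alpha}, and is paid $1$. The contribution is then nonnegative. Otherwise it is zero.

\emph{Rebate.} The deviation raises $d_i$ by one exactly when $i$ is idle. The contribution is $\one[i\text{ idle}]-d_i/K\ge\one[i\text{ idle}]-\eta$.

\emph{Fee.} The fee is at least $2\cdot\one[i\text{ final}]-3/R$. Since $\runs(w_ic_ic_i)=\runs(w_ic_i)$, the deviation raises it by at most $2/L$. The contribution is at least
\[
2\cdot\one[i\text{ final}]-3/R-2K/L\ \ge\ 2\cdot\one[i\text{ final}]-3\eta .
\]

\emph{Elicitation.} The deviation does not change the claim, so the contribution is the payment, which is at least $-\eta$.

Summed over the bidders, the last four terms contribute at least $n_{\rm fin}+n_{\rm idle}-5N\eta$. Adding~\eqref{eq:core} proves the lemma.
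\end{proof}

\section{Proof of Theorem~\ref{thm:log}}\label{app:log}

\begin{proof}[Proof of Lemma~\ref{lem:shares}]
Suppose that four profiles violate rigidity. If $t_i'=(\ell_i',\xi_i')$ had $\ell_i'=\ell_i$, the constraint on the shares would force $\xi_i'=\xi_i$. So $\ell_i'\ne\ell_i$, and likewise $\ell_j'\ne\ell_j$. Add the constraints of the four profiles. Every share appears an even number of times, so the left side is zero. The right side is a sum of four distinct basis vectors, a contradiction.

Any $N-1$ shares are jointly independent of $\ell$. In the equal revenue instance, $\ell_i$ is therefore independent of $t_{-i}$. For fixed $t_{-i}$, a dominant-strategy mechanism is a truthful, individually rational mechanism for selling one item to bidder $i$. It earns no more than the best posted price~\cite{My}. A price $\pi>1+\delta$ earns at most $\pi\,\Pb[Y_i\ge\pi-\delta]=\pi/(\pi-\delta)\le1+\delta$, and a lower price also earns at most $1+\delta$. Sum over the bidders.
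\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:audit}]
Fix a scheme and an equilibrium. Passing with a truthful claim is strictly better than opting out. A bidder's claim affects his own outcome only through the random-price rule, where truth is strictly dominant. So almost surely nobody opts out and $c=t$.

Let $A$ be the event that some bid $b_j$ has $(b_j,t_{-j})\notin S$. Consider the deviation in which bidder $i$ bids $t_i$ whenever he would have passed. He gains the reward $\eta$ and gets zero utility in the first-price auction. He never pays the first fine, and he pays the second only on $A$. By~\eqref{eq:obey}, $\eta\,\Pb[i\text{ passes}]\le\Pb[A]$. Hence the event $G$ that $A$ fails and nobody passes satisfies
\[
1-\Pb[G]\le(1+N/\eta)\,\Pb[A].
\]
The right side is at most the expected revenue from the first fine.

Suppose $G$ holds. If two bidders bid untruthfully, rigidity implies that both pay the second fine, which is $1\ge\min_iW_{-i}(t)$. Otherwise all bidders except perhaps one bid truthfully. The maximum declared welfare is then at least $\min_iW_{-i}(t)$, and the seller collects it with probability $1-\eta$.

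All payments other than the rewards are nonnegative, and the rewards total at most $2N\eta$. The revenue is therefore at least
\[
(1-\eta)\,\E\big[\one_G\min_iW_{-i}\big]+(1-\Pb[G])-2N\eta\ \ge\ \E\min_iW_{-i}-(2N+1)\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
\emph{Lower bound.} Take the equal revenue instance with $N$ items and $H=N$. If $v_i$ is bidder $i$'s value, then $\min_iW_{-i}=\sum_iv_i-\max_iv_i$. Rescale the values, apply Lemma~\ref{lem:audit}, and let $\eta\to0$. This gives
\[
\Rob\ge N(1+\ln N-\delta)-(N+\delta)=N\ln N-(N+1)\delta .
\]
By Lemma~\ref{lem:shares}, $\Dom\le N(1+\delta)$. Take $\delta$ small.

\emph{Upper bound.} Let $\bar v_i$ be bidder $i$'s largest value for a bundle, and rank the bidders by $\bar v_i$, breaking ties by index. Let $i^*$ be the first bidder and $\tau$ the second-largest $\bar v_i$. A second-price auction for the right to be the only bidder served shows that $\E\tau\le\Dom$.

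Let $\sigma$ publicly announce $i^*$ and $t_{-i^*}$, and fix any mechanism and equilibrium. Given the announcement, each bidder other than $i^*$ can opt out, so he pays at most his value in expectation. Together these bidders pay at most $W_{-i^*}(t)$. Given the announcement, the equilibrium outcomes of the possible types of $i^*$ form a menu of priced lotteries. His own option is a favorite in this menu and has nonnegative utility. Call its price $\pi(t)$. It suffices to show
\begin{equation}\label{eq:two}
\E\pi(t)\le4\,\Dom\qquad\text{and}\qquad \E W_{-i^*}(t)\le(\ln N+3)\,\Dom .
\end{equation}

For the first bound we use a discounting argument attributed to Nisan (see~\cite{CHK}). Let $\tau_i=\max_{j\ne i}\bar v_j$. Offer each bidder $i$ the menu of the announcement $(i,t_{-i})$, or an empty menu if that announcement never occurs. Keep only the options with price $\pi>2\tau_i$, and change their prices to $\tau_i+\pi/2$. The bidder may decline. His menu depends only on the others' reports, so this mechanism is truthful and individually rational. All its prices exceed $\tau_i$, so only $i^*$ can buy, and it is feasible.

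If $\pi=\pi(t)>2\tau$, then the old option of $i^*$ has become cheaper, so he buys something. Say the old option has value $u$, and the one he now buys has value $u'$ and old price $\pi'$. Then $u-\pi\ge u'-\pi'$ and $u'-\pi'/2\ge u-\pi/2$, so $\pi'\ge\pi$. Thus the revenue is at least $\pi(t)/2-\tau$ at every profile, and $\E\pi(t)\le2\,\Dom+2\,\E\tau\le4\,\Dom$.

For the second bound, let $p_i\ge0$ and $u_i\in[0,\bar v_i]$ be the payments and utilities in the VCG auction. The payment $p_{i^*}$ is $W_{-i^*}$ minus the others' welfare, so
\begin{equation}\label{eq:vcg}
W_{-i^*}=\sum_ip_i+\sum_{i\ne i^*}u_i .
\end{equation}
We have $\E\sum_ip_i\le\Dom$, and the second-ranked bidder has $u_i\le\tau$. This settles the case $N=2$.

For $N\ge3$, run VCG and charge each bidder $i$ an additional fee. The fee is $N^{-\zeta}$ times the second-largest $\bar v_j$ among $j\ne i$, where $\zeta$ is uniform on $[0,1]$. If the fee exceeds $u_i$, he receives and pays nothing. The fee does not depend on his report, so the mechanism is truthful and individually rational. It is feasible by downward closure. If $\tau>0$, a bidder outside the top two faces a fee with density $1/(x\ln N)$ on $[\tau/N,\tau]$. Since $u_i\le\tau$, his expected fee payment is $(u_i-\tau/N)^+/\ln N$. If $\tau=0$, his $u_i$ is zero. The VCG utilities of the bidders outside the top two therefore have expected sum at most $\E\tau+\Dom\cdot\ln N$. Substituting in~\eqref{eq:vcg} proves~\eqref{eq:two}.
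\end{proof}

\section{Proof of Theorem~\ref{thm:single}}\label{app:single}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Fix a scheme and discard signals of probability zero. Call a pair of signals \emph{possible} if it has positive probability. Write $s_i'\succeq s_i$ if every signal of the other bidder that is possible with $s_i$ is also possible with $s_i'$. This relation is reflexive and transitive. Call $s_i$ \emph{free} if some $s_i'\succeq s_i$ has a different type, and \emph{exposed} otherwise. We need two facts.
\begin{enumerate}
\item If $s_i$ is exposed and $s_i'\succeq s_i$, then $s_i'$ has the same type and, by transitivity, is exposed.
\item In a possible pair $(s_1,s_2)$, at most one signal is free. Otherwise take witnesses $s_1'$ and $s_2'$. Then $(s_1',s_2)$ and $(s_1,s_2')$ are possible, and hence so is $(s_1',s_2')$. The types of these four pairs contradict rigidity.
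\end{enumerate}

Ask the bidders to report their signals. If the reported pair is impossible, keep the item and fine both bidders heavily. Otherwise let $v_{\rm hi}\ge v_{\rm lo}$ be the reported values, with ties broken by index, and put $\beta=1/e$.
\begin{itemize}
\item With probability $\beta$, sell to the high bidder. He pays $v_{\rm lo}$ if he is free and $v_{\rm hi}$ if he is exposed.
\item With probability $1-\beta$, run a second-price auction with reserve $H$. If the item is unsold and one bidder is free, sell it to the other bidder at that bidder's reported value.
\end{itemize}

A truthful bidder never pays more than his value. A misreport $s_i'\not\succeq s_i$ is fined with positive probability, so a large enough fine deters all such misreports. By the first fact, no other misreport changes the outcome of an exposed bidder. By the second fact, a free bidder always faces an exposed opponent $j$. Whatever he reports, he can win only at a price of at least $v_j$ in the first branch, and at least $\max(H,v_j)$ in the second. Truthful reporting gives him the utility of buying optimally at exactly those prices. So truth-telling is an equilibrium.

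If $v_{\rm hi}\ge H$, the revenue is at least $(1-\beta)H$. If $v_{\rm hi}<H$, the revenue is $\beta v_{\rm hi}$ when both bidders are exposed, $v_{\rm lo}$ when the high bidder is free, and $v_{\rm hi}$ when the low bidder is free. Hence
\[
\Rev(\sigma)\ge(1-\beta)H\,\Pb[v_{\rm hi}\ge H]+\E\big[\min(v_{\rm lo},\beta v_{\rm hi})\,\one[v_{\rm hi}<H]\big].
\]
The right side does not depend on $\sigma$. Its first term is $(1-\beta)(2-1/H)$. As $\delta\to0$ and then $H\to\infty$, the facts in Section~\ref{sec:model} show that its second term tends to
\[
\E\min(Y_1,Y_2)\cdot\E\min(1,\beta Y)=2\beta\big(1+\ln(1/\beta)\big).
\]
The sum tends to $2+2\beta\ln(1/\beta)=2(1+1/e)$. The argument never used that distinct types have distinct values, so it also applies with zero offsets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
The lower bound follows from Lemma~\ref{lem:single}, Theorem~\ref{thm:minimax}, and the bound $\Dom\le2(1+\delta)$ of Lemma~\ref{lem:shares}.

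The upper bound follows Ronen's argument~\cite{R}. Use the public scheme from the proof of Theorem~\ref{thm:log}, with $\tau=0$ if $N=1$. The bidders other than $i^*$ pay at most $\E\tau\le\Dom$ in expectation. Given the announcement, $i^*$ pays in expectation at most the revenue of the best posted price for his conditional distribution~\cite{My}. This price can be taken in the conditional support, so a bidder who can afford it ranks first. Offering each bidder $i$ the price for the announcement $(i,t_{-i})$, whenever that announcement can occur, is therefore a feasible dominant-strategy mechanism. So $i^*$ also pays at most $\Dom$ in expectation.
\end{proof}

\end{document}
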